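\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\Int}{int}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Infinitesimally metric measures and square tilings]{Uniformization with infinitesimally metric measures via square tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rajala, Rasimus and Romney proved that a metric space homeomorphic to $\R^2$ with an infinitesimally metric measure $\mu$ admits a $\mu$-quasiconformal map onto the disk or the plane. We give a direct and elementary proof. We cover a quadrilateral by small weighted Voronoi cells, replace the cells by squares that tile a rectangle, and pass to the limit. Both modulus inequalities come from the same estimate. No uniformization theorem for metric surfaces is used.
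\end{abstract}

\maketitle

\section{Introduction}

The \emph{uniformization problem} for metric surfaces is to decide when such a surface can be mapped to a Euclidean model with controlled distortion. Bonk and Kleiner \cite{BK} solved the quasisymmetric version for Ahlfors $2$-regular spheres. Rajala \cite{Raj} solved the quasiconformal version for planes of locally finite Hausdorff $2$-measure, in terms of a modulus condition called \emph{reciprocality}. See \cite{Nta} for a survey.

A fractal surface may have no rectifiable curves, and then conformal modulus carries no information. Rajala, Rasimus and Romney \cite{RRR} therefore measure both length and area by means of a measure $\mu$. This leads to \emph{$\mu$-quasiconformal maps}. Their existence theorem concerns \emph{infinitesimally metric measures}, which are modeled on the metric doubling measures of David and Semmes \cite{DS}. We recall the definitions in Sections \ref{sec:qc} and \ref{sec:imm}.

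\begin{theorem}[{\cite[Theorem 1.1]{RRR}}] \label{thm:main}
If $\mu$ is an infinitesimally metric measure on a metric space $X$ homeomorphic to $\R^2$, then there is a $\mu$-quasiconformal homeomorphism of $X$ onto the unit disk $\mathbb{D}$ or onto $\R^2$.
\end{theorem}

The purpose of this paper is to give a simple proof of Theorem \ref{thm:main}. The proof in \cite{RRR} deforms the metric, verifies reciprocality, and then applies the main theorem of \cite{Raj}, where most of the difficulty lies. Two other routes to that theorem have since been found. Meier and Wenger \cite{MW} treat locally geodesic surfaces using the solution of Plateau's problem in metric spaces and the results of \cite{LW}. Ntalampekos and Romney \cite{NR1}, \cite{NR2} use triangulations by geodesic triangles \cite{CR}, polyhedral approximation, and the uniformization of Riemann surfaces. Both routes first give a monotone map satisfying one modulus inequality. Injectivity and the other inequality are then derived from reciprocality, see \cite[Section 3]{MW}.

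Our proof needs no reciprocality, triangulation, Plateau problem or theory of metric Sobolev maps. We cover a quadrilateral $Q\subset X$ by finitely many small Voronoi cells. The key observation, Lemma \ref{lem:cells}, is that for a suitable choice of additive weights, any two chains of cells crossing $Q$ in different directions have a cell in common. This property alone gives a tiling of a rectangle by squares, one for each cell. Cells and squares both have size comparable to that of disjoint balls, so a single estimate controls the correspondence between them in both directions. As the cells shrink, we obtain a $\mu$-quasiconformal map of $Q$ onto a rectangle.

Apart from basic real analysis and plane topology, we use only the compactness of normalized planar quasiconformal maps and the Riemann mapping theorem, both in the last step. The proof relies on the length metric and the two-sided mass bounds that $\mu$ provides. It does not recover the more general theorems of \cite{Raj}, \cite{MW} and \cite{NR2}.

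Several ingredients are borrowed. The construction of quasiconformal coordinates from fine covers goes back to Cannon \cite{Can}, and Bonk and Kleiner \cite{BK} carry out such a scheme with circle packings. Lemma \ref{lem:tiling} is a version of the square tiling theorem of Schramm \cite{Sch} and Cannon, Floyd and Parry \cite{CFP}; we include a proof along Schramm's lines. For planar domains, the convergence of the related tilings of \cite{BSST} is studied in \cite{GP} and \cite{BP}. The plan of mapping quadrilaterals to rectangles and then exhausting $X$ is that of \cite{Raj}, and Jordan regions with rectifiable boundary are used similarly in \cite{MW}. Section \ref{sec:grad} adapts a standard argument that goes back to Fuglede \cite{Fug}, cf.\ \cite{HK}, \cite{Tys}, \cite{Wil}. We know of no earlier source for the choice of weights in Lemma \ref{lem:cells}.

\section{$\mu$-quasiconformal maps} \label{sec:qc}

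We take the definitions from \cite{RRR}. Let $(X,d)$ be homeomorphic to $\R^2$, and let $\mu$ be a Radon measure on $X$ that has no atoms and is positive on open balls. The measure comes with an \emph{admissible cover}. This is a family $\mathcal B$ of open balls such that each $x\in X$ has a radius $r_x>0$ for which $\overline B_d(x,r_x)$ is compact and $B_d(x,r)\in\mathcal B$ whenever $0<r<r_x$.

The \emph{$\mu$-length} of $A\subset X$ is $\ell_\mu(A)=\lim_{\delta\to0}\ell_{\mu,\delta}(A)$, where the \emph{$\delta$-content} is
\[
\ell_{\mu,\delta}(A)=\inf\Big\{\sum_j 2\pi^{-1/2}\mu(B_j)^{1/2} :\ A\subset\bigcup_jB_j,\ B_j\in\mathcal B,\ \diam_d B_j\le\delta\Big\}.
\]
Thus $\ell_\mu$ is a Borel measure without atoms.

A \emph{curve} is the image of a continuous map defined on an interval. We call it a \emph{compact curve} if the interval can be taken compact. A Borel function $\rho\ge0$ is \emph{admissible} for a curve family $\Gamma$ in $X$ if $\int_{\mathcal C}\rho\,d\ell_\mu\ge1$ for all $\mathcal C\in\Gamma$. The \emph{$\mu$-modulus} $\Mod_\mu\Gamma$ is the infimum of $\int\rho^2\,d\mu$ over such $\rho$. The modulus $\Mod\Gamma$ of a curve family in $\R^2$ is defined in the same way, with Hausdorff measure $\Ha^1$ and Lebesgue measure $\Le^2$.

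In \cite{RRR}, admissibility is tested only on curves of locally finite length. This gives the same modulus. Indeed, any other curve has infinite length inside some compact set. It is therefore taken care of by adding to $\rho$ a positive continuous function of arbitrarily small $L^2$-norm.

\begin{definition}
A homeomorphism $f$ from $X$ onto a planar domain is \emph{$\mu$-quasiconformal} if for some $K\ge1$ and all curve families $\Gamma$ in $X$,
\begin{equation} \label{eq:qc}
K^{-1}\Mod_\mu\Gamma\le\Mod f\Gamma\le K\Mod_\mu\Gamma.
\end{equation}
\end{definition}

We write $\lambda B(x,r)=B(x,\lambda r)$, and $N_\e(A)$ for the open $\e$-neighborhood of $A$. The \emph{covering lemma} refers to the following fact: every finite family of balls in a metric space has a disjoint subfamily $\{B_j\}$ such that the balls $3B_j$ cover the union of the family.

\section{Infinitesimally metric measures} \label{sec:imm}

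Let $q(x,y)$ be the infimum of the $\mu$-lengths of the curves joining $x$ to $y$.

\begin{definition}
The measure $\mu$ is \emph{infinitesimally metric} if there are $\Lambda>1$ and $C_i\ge1$ such that
\begin{equation} \label{eq:imm}
C_i^{-1}q(y,z)\le\mu(B_d(x,r))^{1/2}\le C_i\,q(y,z)
\end{equation}
whenever $B_d(x,r)\in\mathcal B$, $d(x,y)<r/\Lambda$ and $d(x,z)=r$.
\end{definition}

We fix such a measure. The letter $C$ denotes constants that depend only on $C_i$ and may change from line to line. The first lemma is close to the estimates in \cite[Section 3]{RRR}.

\begin{lemma} \label{lem:reg}
The function $q$ is a length metric that induces the topology of $X$. For each $x\in X$ there is $R_x>0$ such that
\begin{equation} \label{eq:reg}
C^{-1}t^2\le\mu(B_q(x,t))\le Ct^2\qquad\text{for } 0<t<R_x.
\end{equation}
Moreover, $B_q(x,t)$ lies in a ball $B_d(x,r)\in\mathcal B$ with $\mu(B_d(x,r))\le Ct^2$, where $r\to0$ as $t\to0$.
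\end{lemma}

\begin{proof}
Put $m(r)=\mu(B_d(x,r))^{1/2}$. This is positive and tends to $0$ with $r$. A curve from $x$ that leaves $B_d(x,r)$ contains a point at $d$-distance $r$ from $x$. So \eqref{eq:imm} with $y=x$ gives
\begin{equation} \label{eq:balls}
B_q(x,m(r)/C_i)\subset B_d(x,r)\subset B_q(x,2C_im(r)),\qquad 0<r<r_x.
\end{equation}
Hence $q$ is a metric with the same topology as $d$; it is finite because $X$ is connected. Every curve joining two distinct points contains an arc joining them. By additivity of $\ell_\mu$, the $q$-length of an arc is at most its $\mu$-length. Thus $q$ is a length metric.

For small $t$, connectedness gives a point $z$ with $q(x,z)=C_i^2t$, and $r=d(x,z)$ tends to $0$ with $t$. By \eqref{eq:imm} we have $C_it\le m(r)\le C_i^3t$, so $B_q(x,t)\subset B_d(x,r)$ by \eqref{eq:balls}. This proves the upper bound and the last claim. If instead $q(x,z)=t/(2C_i^2)$, then $t/(2C_i^3)\le m(r)\le t/(2C_i)$ and $B_d(x,r)\subset B_q(x,t)$. This proves the lower bound.
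\end{proof}

From now on, all metric notions in $X$ refer to $q$. To treat a map and its inverse together, we let $(Y,\mu_Y,\ell_Y)$ stand for either $(X,\mu,\ell_\mu)$ or $(\R^2,\Le^2,\Ha^1)$, and we write $\Mod_Y$ for the corresponding modulus. In both cases \eqref{eq:reg} holds for $\mu_Y$, with $R_x=\infty$ in the plane, and $\diam E\le\ell_Y(E)$ for every curve $E$.

\begin{lemma} \label{lem:length}
Let $E\subset Y$ be a compact curve. Let $\lambda$ be a finite Borel measure on $E$ such that $\diam E'\le\lambda(E')$ for all compact curves $E'\subset E$. Then $\ell_Y(A)\le C\lambda(A)$ for all Borel sets $A\subset E$.
\end{lemma}

\begin{proof}
We may assume that $E$ is not a point. Let $A\subset E$ be compact, $U\supset A$ open, and $\delta>0$. For each $y\in A$, choose $t>0$ so small that $B(y,t)$ lies in $U$ and does not contain $E$, and that $B(y,3t)$ has $\delta$-content at most $Ct$. For $Y=X$ this is possible by the last claim of Lemma \ref{lem:reg}. Compactness and the covering lemma give disjoint balls $B(y_j,t_j)$ of this kind whose triples cover $A$. Each of them contains a compact curve $E_j\subset E$ of diameter at least $t_j/2$. So the $\delta$-content of $A$ is at most
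\[
C\sum_jt_j\le C\sum_j\lambda(E_j)\le C\lambda(E\cap U).
\]
Letting $\delta\to0$ and $U\downarrow A$ proves the claim for compact $A$. In particular $\ell_Y(E)<\infty$, and the general case follows by inner regularity.
\end{proof}

Part (ii) of the next lemma is Bojarski's inequality \cite{Boj}. We repeat the usual proof because $\mu$ need not be doubling.

\begin{lemma} \label{lem:boj}
Let $B_v=B(y_v,t_v)$ be finitely many disjoint balls in $Y$ with $15t_v<R_{y_v}$. Let $c_v\ge0$ and $g=\sum_v(c_v/t_v)\chi_{5B_v}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $E$ is a compact curve with $\diam E>10\max_v t_v$, then
\[\sum_{4B_v\cap E\ne\emptyset}c_v\le\int_Eg\,d\ell_Y.\]
\item If $A$ is a Borel set, then
\[\int_Ag^2\,d\mu_Y\le C\sum_{5B_v\cap A\ne\emptyset}c_v^2.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $E$ is not contained in any $5B_v$. So if it meets $4B_v$, then $E\cap5B_v$ contains a curve of diameter at least $t_v$. This gives (i).

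For (ii) we may discard the balls for which $5B_v$ misses $A$. For $0\le h\in L^2(\mu_Y)$, let $\mathcal Mh(y)$ be the largest average of $h$ over a ball $5B_v$ containing $y$, or $0$ if there is no such ball. Since $\mu_Y(15B_v)\le C\mu_Y(5B_v)$, the covering lemma shows that $\mathcal M$ is of weak type $(1,1)$. By Marcinkiewicz interpolation, $\|\mathcal Mh\|_2\le C\|h\|_2$. Using \eqref{eq:reg} and the disjointness of the $B_v$, we get
\[
\int gh\,d\mu_Y\le C\sum_v\frac{c_v}{t_v}\int_{B_v}\mathcal Mh\,d\mu_Y\le C\Big(\sum_vc_v^2\Big)^{1/2}\|h\|_2.
\]
Now take $h=g$.
\end{proof}

\section{Approximate upper gradients} \label{sec:grad}

In this section we introduce a condition that implies a modulus inequality and passes to limits. Each of $Y$ and $Y'$ is one of the two spaces above.

\begin{definition}
A homeomorphism $f\colon U\to U'$ between open sets $U\subset Y$ and $U'\subset Y'$ is \emph{$K$-controlled} if for every compact $S\subset U$ and every $\e>0$ there is a bounded Borel function $g\ge0$ on $S$ such that
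\begin{align}
\diam f(E)&\le\e+\int_Eg\,d\ell_Y&&\text{for all compact curves }E\subset S,\label{eq:g1}\\
\int_Ag^2\,d\mu_Y&\le\e+K\mu_{Y'}\big(N_\e(f(A))\big)&&\text{for all compact sets }A\subset S.\label{eq:g2}
\end{align}
\end{definition}

Rescaling $g$ shows that this property is preserved under composition with similarities of the plane.

\begin{proposition} \label{prop:mod}
If $f\colon U\to U'$ is $K$-controlled, then $\Mod_Y\Gamma\le CK\Mod_{Y'}f\Gamma$ for every curve family $\Gamma$ in $U$.
\end{proposition}

\begin{proof}
Exhaust $U$ by compact sets $S_n\subset\Int S_{n+1}$. Let $g_n$ correspond to $S_n$ and $\e=1/n$, extended by zero. By \eqref{eq:g2}, a subsequence of $(g_n)$ converges weakly in each $L^2(S_k)$ to a Borel function $g\ge0$, and
\begin{equation} \label{eq:energy}
\int_Ag^2\,d\mu_Y\le K\mu_{Y'}(f(A))
\end{equation}
for all compact, hence all Borel, sets $A\subset U$. By Mazur's lemma there is a convex combination $G_k$ of the functions $g_n$, $n\ge k$, with $\|G_k-g\|_{L^2(S_k)}\le2^{-k}$. If the continuous function $\omega>0$ on $U$ is small enough, then
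\[
h=\omega(1+g)+\sum_k|G_k-g|\chi_{S_k}\in L^2(U,\mu_Y).
\]

Let $\mathcal C\subset U$ be a curve with $\int_{\mathcal C}h\,d\ell_Y<\infty$. For every compact curve $E\subset\mathcal C$ we have $\int_EG_k\,d\ell_Y\to\int_Eg\,d\ell_Y<\infty$. So \eqref{eq:g1} gives $\diam f(E)\le\int_Eg\,d\ell_Y$. We may therefore apply Lemma \ref{lem:length} to $f(E)$, with $\lambda$ the push-forward of $g\,d\ell_Y|_E$. Since $\mathcal C$ is an increasing union of compact curves, we obtain
\[
\int_{f(\mathcal C)}\rho\,d\ell_{Y'}\le C\int_{\mathcal C}(\rho\circ f)g\,d\ell_Y
\]
for all Borel functions $\rho\ge0$.

It follows that if $\rho$ is admissible for $f\Gamma$, then $C(\rho\circ f)g+\delta h$ is admissible for $\Gamma$ for every $\delta>0$. By \eqref{eq:energy}, we have $\int(\rho\circ f)^2g^2\,d\mu_Y\le K\int\rho^2\,d\mu_{Y'}$. Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{lemma} \label{lem:limit}
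Let $U_1\subset U_2\subset\cdots$ be open sets with union $X$. Suppose that embeddings $f_k\colon U_k\to\R^2$ converge locally uniformly to an embedding $f\colon X\to\R^2$. If all $f_k$ and $f_k^{-1}$ are $K$-controlled, then so are $f$ and $f^{-1}$.
\end{lemma}

\begin{proof}
If $|f_k-f|<\e/3$ on $S$, then a function $g$ that works for $f_k$, $S$ and $\e/3$ also works for $f$, $S$ and $\e$. The same argument applies to $f^{-1}$, once we know that $f_k^{-1}\to f^{-1}$ uniformly on each compact $S\subset f(X)$.

To see this, take a closed Jordan region $D$ with $f^{-1}(S)\subset\Int D$. For large $k$, the loops $f_k|_{\partial D}$ and $f|_{\partial D}$ have the same nonzero winding number about every point of $S$. Hence $S\subset f_k(D)$, and $|f(f_k^{-1}(z))-z|\le\sup_D|f-f_k|$ for $z\in S$. Now use the uniform continuity of $f^{-1}$ on $f(D)$.
\end{proof}

\section{Voronoi cells and square tilings} \label{sec:tilings}

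A \emph{quadrilateral} is a closed Jordan region $Q\subset X$ whose boundary is divided into four closed arcs $\zeta_1,\zeta_2,\zeta_3,\zeta_4$, listed in cyclic order. We use two standard facts of plane topology, which remain true with the two pairs of sides interchanged.
\begin{enumerate}[label=(T\arabic*)]
\item A continuum in $Q$ joining $\zeta_1$ to $\zeta_3$ meets every continuum in $Q$ joining $\zeta_2$ to $\zeta_4$.
\item A compact subset of $Q$ that meets every compact curve in $Q$ joining $\zeta_2$ to $\zeta_4$ contains a continuum joining $\zeta_1$ to $\zeta_3$.
\end{enumerate}

Suppose that $Q$ is covered by finitely many continua $V_v\subset Q$, called \emph{cells}. Two indices are \emph{adjacent} if their cells intersect. A \emph{chain} is a set $\alpha$ of indices that is connected under adjacency. Equivalently, $V_\alpha=\bigcup_{v\in\alpha}V_v$ is connected. A chain is \emph{horizontal} if $V_\alpha$ meets $\zeta_1$ and $\zeta_3$, and \emph{vertical} if $V_\alpha$ meets $\zeta_2$ and $\zeta_4$. Note that the indices of the cells meeting a connected subset of $Q$ form a chain.

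By (T1), a horizontal and a vertical chain always have cells that touch. They need not have a cell in common, as the two diagonals of a chessboard show. The next lemma removes this defect by a perturbation.

\begin{lemma} \label{lem:cells}
Let $Q$ be a quadrilateral whose boundary has finite length $L$, and let $\e>0$. There are finitely many balls $B_v=B(x_v,r_v)$ with $r_v<\e$, and cells $V_v$ covering $Q$ with $x_v\in V_v\subset4B_v$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every horizontal chain has an index in common with every vertical chain;
\item the balls with $x_v\in\Int Q$ are disjoint and satisfy $15r_v<R_{x_v}$;
\item $\sum_{B_v\subset W}r_v^2\le C\mu(W\cap Q)+\e L$ for every open set $W\subset X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_Q(x,y)\ge q(x,y)$ be the infimum of the lengths of the paths in $Q$ from $x$ to $y$. Nearby points of $Q$ are joined by a short path in $X$. If this path meets $\partial Q$, we can replace the part between its first and last points on $\partial Q$ by a short subarc of $\partial Q$. Hence $q_Q$ induces the topology of $Q$. So $(Q,q_Q)$ is a compact length space, and thus geodesic.

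For $x\in Q$ choose $0<r(x)<\min\{\e,L/2\}$. If $x\in\Int Q$, we also require $15r(x)<R_x$ and $B(x,r(x))\subset\Int Q$; this ball is then also the $q_Q$-ball of radius $r(x)$ about $x$. Compactness and the covering lemma give finitely many disjoint $q_Q$-balls, with centers $x_v$ and radii $r_v=r(x_v)$, whose triples cover $Q$. Then (ii) holds. Each of these $q_Q$-balls centered on $\partial Q$ contains a subarc of $\partial Q$ of length $r_v$. So $\sum_{x_v\in\partial Q}r_v^2\le\e L$, and (iii) follows from \eqref{eq:reg}.

For weights $s=(s_v)$ with $3r_v<s_v<4r_v$, put
\[
\varphi_v=q_Q(x_v,\cdot)-s_v,\qquad V_v(s)=\{p\in Q:\varphi_v(p)\le\varphi_u(p)\text{ for all }u\}.
\]
These sets are compact and cover $Q$. Since $\min_u\varphi_u<0$ on $Q$, we have $V_v(s)\subset4B_v$. Along a geodesic from $p\in V_v(s)$ to $x_v$, the function $\varphi_v$ decreases at unit speed, and no $\varphi_u$ decreases faster. So the geodesic stays in $V_v(s)$. Thus $V_v(s)$ is either empty or a continuum containing $x_v$.

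Let $\Pi(s)$ be the finite list that records which of the sets $V_u(s)\cap V_v(s)$ and $V_v(s)\cap\zeta_j$ are nonempty, including the case $u=v$. By compactness, $\Pi(s')\subset\Pi(s)$ for all $s'$ near $s$. Choose $s$ so that $\Pi(s)$ has as few entries as possible. Then
\[
\Pi(s')=\Pi(s)\qquad\text{for all $s'$ near $s$}.
\]
We take as cells the nonempty sets $V_v=V_v(s)$, and we discard the other indices at the end of the proof.

Suppose that a horizontal chain $\alpha$ and a vertical chain $\beta$ are disjoint. With the weights $s$, set $\varphi_\alpha=\min_{v\in\alpha}\varphi_v$ and $\varphi_\beta=\min_{v\in\beta}\varphi_v$. Define $s'$ by subtracting a small $\delta>0$ from $s_v$ for each $v\in\alpha$. Since $\Pi(s')=\Pi(s)$, the set $\bigcup_{v\in\alpha}V_v(s')$ is a continuum joining $\zeta_1$ to $\zeta_3$. On this set $\varphi_\alpha+\delta\le\varphi_\beta$. On the continuum $V_\beta$, which joins $\zeta_2$ to $\zeta_4$, we have $\varphi_\beta\le\varphi_\alpha$. So the two continua are disjoint, contradicting (T1). This proves (i).
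\end{proof}

In the next lemma, a square may degenerate to a point.

\begin{lemma} \label{lem:tiling}
Suppose that the cells $V_v$ satisfy Lemma \ref{lem:cells}\textup{(i)}. Then there are $M>0$ and closed squares $Z_v=I_v\times J_v$ of side $w_v\ge0$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the squares have disjoint interiors, and their union is the rectangle $P=[0,1]\times[0,M]$;
\item $\bigcup_{v\in\alpha}Z_v$ is connected for every chain $\alpha$;
\item the \emph{row} $\{v:t\in J_v\}$ is a horizontal chain for almost every $t\in[0,M]$, and the \emph{column} $\{v:t\in I_v\}$ is a vertical chain for almost every $t\in[0,1]$;
\item $\{v:w_v>0,\ Z_v\cap E\ne\emptyset\}$ is a chain for every continuum $E\subset P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a vector $w=(w_v)$ with nonnegative entries, call $\sum_{v\in\alpha}w_v$ the \emph{length} of the chain $\alpha$. The vectors that give every horizontal chain length at least $1$ form a closed convex set. Let $w$ be its element of least Euclidean norm, and put $M=\sum_vw_v^2>0$. By hypothesis, the indicator vector $\chi_\beta$ of a vertical chain $\beta$ belongs to this set. Hence $\langle w,\chi_\beta-w\rangle\ge0$. That is, every vertical chain has length at least $M$.

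Let $a_v$ be the least length of a chain $\alpha\ni v$ such that $V_\alpha$ meets $\zeta_1$. Define $b_v$ in the same way with $\zeta_2$, and set
\[
I_v=[a_v-w_v,a_v],\qquad J_v=[b_v-w_v,b_v].
\]
If $u$ and $v$ are adjacent, then $a_v\le a_u+w_v$ and $a_u\le a_v+w_u$, so $I_u$ meets $I_v$. Likewise $J_u$ meets $J_v$, and (b) follows. Moreover, $0\in I_v$ if $V_v$ meets $\zeta_1$, and $a_v\ge1$ if $V_v$ meets $\zeta_3$. Thus the intervals $I_v$ of a horizontal chain cover $[0,1]$. In the same way, the intervals $J_v$ of a vertical chain cover $[0,M]$.

Fix $t\in[0,M]$. By the last sentence, the row $\{v:t\in J_v\}$ meets every vertical chain. By (T2), it contains a horizontal chain, so its squares cover $[0,1]\times\{t\}$. Hence the squares cover $P$. Their total area is $M$, the area of $P$. So they have disjoint interiors, and the nondegenerate ones lie in $P$. The degenerate ones also lie in $P$, since the union of all the squares is connected by (b). This proves (a).

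If $t$ is not an endpoint of any $J_v$, then the intervals $I_v$ of the row are nondegenerate and have disjoint interiors. No proper subfamily of them covers $[0,1]$, so the horizontal chain found above is the whole row. Columns are treated in the same way. This proves (c).

Suppose that two nondegenerate squares share a segment, say a vertical one. Take a row as in the previous paragraph whose line crosses this segment. The row is a chain, and adjacent indices have intersecting squares. The two given squares are the only link between the parts of the row to the left and to the right of the segment, so their indices are adjacent. By going around a point $z\in P$ inside $P$, we see that the nondegenerate squares containing $z$ form a chain. Since the nondegenerate squares cover $P$ and $E$ is connected, (d) follows.
\end{proof}

\section{Uniformization} \label{sec:proof}

We now prove Theorem \ref{thm:main}, in the following quantitative form.

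\begin{theorem} \label{thm:main'}
There is a homeomorphism $f$ of $X$ onto $\mathbb D$ or $\R^2$ that satisfies \eqref{eq:qc} with a constant $K$ depending only on $C_i$.
\end{theorem}

We first treat quadrilaterals.

\begin{proposition} \label{prop:quad}
Let $Q\subset X$ be a quadrilateral with rectifiable boundary. There is a homeomorphism $f$ of $Q$ onto a rectangle such that $f|_{\Int Q}$ and its inverse are $C$-controlled.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:cells} with $\e=1/n$, and then Lemma \ref{lem:tiling}. We write $P_n=[0,1]\times[0,M_n]$ for the rectangle, but omit $n$ from the notation for balls, cells and squares. We pass to subsequences without relabeling. Constants $C_Q$ may depend on $Q$ and $\mu$, but not on $n$. Note that $\diam V_v\le8r_v$, $\sum_vr_v^2\le C_Q$ and $\sum_vw_v^2=M_n$.

\smallskip
\emph{Step 1: The rectangles do not degenerate.}
Let $\Delta>0$ be the smaller of the two distances between opposite sides of $Q$. By Lemma \ref{lem:tiling}(c), the sum of $8r_v$ over almost every row or column is at least $\Delta$. Integrating over the rows, and over the columns, gives
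\[
\Delta\max\{M_n,1\}\le8\sum_vw_vr_v\le C_QM_n^{1/2}.
\]
So we may assume that $M_n\to M\in(0,\infty)$. Put $P=[0,1]\times[0,M]$.

\smallskip
\emph{Step 2: Convergence.}
For $W\subset Q$, let $F_n(W)$ be the union of the squares whose cells meet $W$. By Lemma \ref{lem:tiling}(b), this set is connected if $W$ is. We claim that for all $p\in Q$ and $k\ge1$ there is a neighborhood $W$ of $p$ in $Q$ with
\begin{equation} \label{eq:equi}
\limsup_{n\to\infty}\diam F_n(W)\le C(M/k)^{1/2}.
\end{equation}

Fix $0<t_0<\min\{\Delta,R_p\}$. For $1\le j\le k$, let $t_j=4^{-j}t_0$ and $A_j=\{x:t_j\le q(p,x)\le2t_j\}$. Let $W\subset B(p,t_k)$ be a connected neighborhood of $p$ in $Q$. For large $n$, no cell meets two of the annuli $A_j$. So for some $j=j(n)$, the set $\alpha=\{v:V_v\cap A_j\ne\emptyset\}$ satisfies $\sum_{v\in\alpha}w_v^2\le M_n/k$. For large $n$, Lemma \ref{lem:cells}(iii) and \eqref{eq:reg} also give
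\[
\sum_{v\in\alpha}r_v^2\le C\mu(B(p,3t_j))+L/n\le Ct_j^2.
\]

The projection of $F_n(W)$ to the vertical axis is an interval $J$. For almost every $t\in J$, the cells of the row at height $t$ have a connected union that meets $W$ and has diameter at least $\Delta>4t_j$. On this union, $q(p,\cdot)$ takes every value in $[t_j,2t_j]$. So the sum of $8r_v$ over the indices of the row that lie in $\alpha$ is at least $t_j$. Integrating over $t\in J$, we get
\[
t_j|J|\le8\sum_{v\in\alpha}w_vr_v\le Ct_j(M_n/k)^{1/2}.
\]
The other projection is estimated in the same way using columns, and \eqref{eq:equi} follows.

Choose points $f_n(p)\in F_n(\{p\})$. By \eqref{eq:equi} and the proof of the Arzel\`a--Ascoli theorem, we may assume that $f_n$ converges uniformly to a continuous map $f\colon Q\to P$. Covering $Q$ by finitely many neighborhoods as in \eqref{eq:equi}, we see that
\begin{equation} \label{eq:eta}
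\eta_n:=\max_v\,\max\{|f(p)-z|:p\in V_v,\ z\in Z_v\}\to0.
\end{equation}
In particular, $w_v\le2\eta_n$ for all $v$. Since the squares cover $P_n$, the map $f$ is onto $P$.

\smallskip
\emph{Step 3: Injectivity.}
If $w_v>0$, let $D_v$ be the open disk inscribed in $Z_v$. These disks are disjoint, and $Z_v\subset4D_v$. Define
\[
g_n=\sum_{x_v\in\Int Q}\frac{w_v}{r_v}\chi_{5B_v}\quad\text{on }X,\qquad
\tilde g_n=\sum_{w_v>0}\frac{2r_v}{w_v}\chi_{5D_v}\quad\text{on }\R^2.
\]
Lemma \ref{lem:boj} applies to both functions. In particular, $\|\tilde g_n\|_2\le C_Q$. For $E\subset\R^2$, let $\tilde F_n(E)$ be the union of the cells whose squares are nondegenerate and meet $E$. Lemmas \ref{lem:tiling}(d) and \ref{lem:boj}(i) give
\begin{equation} \label{eq:back}
\diam\tilde F_n(E)\le8\int_E\tilde g_n\,d\Ha^1
\end{equation}
whenever $E$ is a compact curve such that $\diam E>10\eta_n$ and $E\cap P_n$ is connected.

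Suppose that $f(p)=f(p')=z$ with $p\ne p'$. Let $\sigma(t)$ be the boundary of the axis-parallel square with center $z$ and side $2t$. By the Cauchy--Schwarz inequality,
\[
\int_0^\infty\Big(\int_{\sigma(t)}\tilde g_n\,d\Ha^1\Big)^2\frac{dt}{t}\le8\|\tilde g_n\|_2^2\le C_Q.
\]
The integral of $dt/t$ over $(10\eta_n,\sqrt{\eta_n})$ tends to infinity. So we can choose $\tau_n$ in this interval such that the integral of $\tilde g_n$ over $\sigma_n=\sigma(\tau_n)$ tends to $0$. For large $n$, the square bounded by $\sigma_n$ meets $P_n$, and its side is shorter than both sides of $P_n$. Hence $\sigma_n\cap P_n$ is nonempty and connected. By \eqref{eq:back}, we may assume that the sets $\tilde F_n(\sigma_n)$ converge to a single point $y\in Q$.

We may assume that $p\ne y$. Since $f$ is onto $P$, there is a compact curve $E\subset Q\setminus\{y\}$ from $p$ to a point $p''$ with $f(p'')\ne z$. By \eqref{eq:eta}, for large $n$ the connected set $F_n(E)$ has points both inside and outside $\sigma_n$. So it meets $\sigma_n$. It also has no isolated points, so it is covered by the nondegenerate squares whose cells meet $E$. Therefore $E$ meets $\tilde F_n(\sigma_n)$ for all large $n$. This is impossible, because $y\notin E$.

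Thus $f\colon Q\to P$ is a homeomorphism, and it maps $\Int Q$ onto $\Int P$.

\smallskip
\emph{Step 4: Both $f$ and $f^{-1}$ are controlled.}
Fix $\e>0$ and a compact set $S\subset\Int Q$. We check \eqref{eq:g1} and \eqref{eq:g2} for $g=2g_n$, with $n$ large in terms of $S$ and $\e$. Every cell that meets $S$ then has $x_v\in\Int Q$. Let $E\subset S$ be a compact curve. If $\diam E\le10/n$, then $\diam f(E)\le\e$ by uniform continuity. Otherwise \eqref{eq:eta} and Lemma \ref{lem:boj}(i) give
\[
\diam f(E)\le2\eta_n+\diam F_n(E)\le2\eta_n+2\sum_{V_v\cap E\ne\emptyset}w_v\le\e+\int_E2g_n\,d\ell_\mu.
\]
Next let $A\subset S$ be compact. If $5B_v$ meets $A$, then $Z_v\subset N_\e(f(A))$ by \eqref{eq:eta} and uniform continuity. So Lemma \ref{lem:boj}(ii) gives
\[
\int_Ag_n^2\,d\mu\le C\sum_{5B_v\cap A\ne\emptyset}w_v^2\le C\Le^2\big(N_\e(f(A))\big).
\]

For the inverse, fix $\e>0$ and a compact set $S\subset\Int P$. We take $g=8\tilde g_n$ with $n$ large, so that in particular $S\subset P_n$. Let $E\subset S$ be a compact curve. If $\diam E\le10\eta_n$, then $\diam f^{-1}(E)\le\e$ by the uniform continuity of $f^{-1}$. Otherwise \eqref{eq:g1} follows from \eqref{eq:back}, since \eqref{eq:eta} gives $f^{-1}(E)\subset N_{\e/2}(\tilde F_n(E))$. Finally, let $A\subset S$ be compact. If $5D_v$ meets $A$, then $\dist(f(x_v),A)\le6\eta_n$, and so $B_v\subset N_\e(f^{-1}(A))$. Lemmas \ref{lem:boj}(ii) and \ref{lem:cells}(iii) now give
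\[
\int_A\tilde g_n^2\,d\Le^2\le C\sum_{5D_v\cap A\ne\emptyset}r_v^2\le C\mu\big(N_\e(f^{-1}(A))\big)+CL/n,
\]
which yields \eqref{eq:g2}.
\end{proof}

\begin{lemma} \label{lem:exhaust}
Every compact subset of $X$ lies in the interior of a quadrilateral with rectifiable boundary.
\end{lemma}

\begin{proof}
Identify $X$ topologically with $\R^2$ so that the set lies in $\mathbb D$, and let $A=\{1\le|z|\le3\}$. Since $q$ is a length metric, we can replace small arcs of the circle $|z|=2$ by short paths. This gives a $q$-rectifiable loop in $A$ with nonzero winding number about $0$. By the Arzel\`a--Ascoli theorem there is a shortest such loop, which we parametrize by arc length. It is simple, since otherwise it would split into two shorter loops, one of them with nonzero winding number. So it is a Jordan curve enclosing $\mathbb D$, and we divide it into four arcs.
\end{proof}

We use the following classical fact \cite[Chapter II, \S5]{LV}. Let $z_0,z_1$ be distinct points of a planar domain $G$. Every sequence of $K$-quasiconformal embeddings $G\to\R^2$ that send $z_0$ to $(0,0)$ and $z_1$ to $(1,0)$ has a subsequence that converges locally uniformly to an embedding $G\to\R^2$.

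\begin{proof}[Proof of Theorem \ref{thm:main'}]
By Lemma \ref{lem:exhaust}, we can exhaust $X$ by quadrilaterals $Q_k\subset\Int Q_{k+1}$ with rectifiable boundaries. Let $f_k\colon\Int Q_k\to\R^2$ be the maps from Proposition \ref{prop:quad}. After composing with similarities, we may assume that they all have the same orientation and send two fixed points of $\Int Q_1$ to $(0,0)$ and $(1,0)$.

By Proposition \ref{prop:mod}, for $k\ge j$ the map $f_k\circ f_j^{-1}$ changes the modulus of any curve family by a factor of at most $C$. This applies in particular to the arcs joining opposite sides of a planar quadrilateral, so the map is $C$-quasiconformal in the classical sense. By the fact above and a diagonal argument, a subsequence of $(f_k)$ converges locally uniformly to an embedding $f\colon X\to\R^2$. Lemma \ref{lem:limit} shows that $f$ and $f^{-1}$ are $C$-controlled. So \eqref{eq:qc} follows from Proposition \ref{prop:mod}.

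The image $f(X)$ is a simply connected domain. If it is not $\R^2$, we compose $f$ with a Riemann map onto $\mathbb D$, which preserves modulus.
\end{proof}

\end{document}
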